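\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hund's rule and the alternating rule for the lowest levels of two electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hund's rule places a triplet below the corresponding singlet, and the alternating rule of Russell and Meggers reverses this order for terms of unnatural parity. Both rules are derived from first order perturbation theory. We determine when they hold for the lowest levels of the exact two-electron Schr\"odinger operator. In every central field, the lowest $P^o$ level is a triplet and the lowest $D^o$ level is a singlet. If the field is attractive, this remains true for a nucleus of any mass. Conversely, in each symmetry sector other than $S^e$, $P^e$, $P^o$ and $D^o$, both orders occur for suitable central fields and the Coulomb repulsion. We also prove that the lowest state which is odd under a mirror symmetry of the field is a triplet. The results apply to helium-like ions of every charge $Z>1$ and to the hydrogen molecule at every internuclear distance.
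\end{abstract}

{\bf AMS classification number:} 81V45, 81V55, 81Q10, 35P15, 35J10

\section{Introduction}
Hund's first rule \cite{Hund} is one of the oldest ordering principles in atomic physics. For two electrons it says that a triplet lies below the singlet of the same configuration and orbital symmetry. Russell and Meggers \cite{RM} found a systematic exception, now called the alternating rule. If two inequivalent electrons with angular momenta $\ell,\ell'$ are coupled to total angular momentum $L$, then the triplet is lower when $\ell+\ell'+L$ is even, and the singlet is lower when it is odd. See Morgan and Kutzelnigg \cite{MK,KM} for a detailed account.

The usual justification, due to Heisenberg \cite{Hei}, builds both states from the same orbitals and uses the sign of an exchange integral. A rigorous version for trial functions of prescribed form is given by Esteban, Lewin and Savin \cite[Theorem 1.2]{ELS}. Friesecke and Goddard \cite{FG} determine level orderings of small atoms in the limit of large nuclear charge. These arguments do not cover exact eigenvalues at a given coupling. In helium, the electron repulsion is in fact larger in the triplet than in the singlet \cite{Dav,Boyd}. Moreover, the mixing of configurations can reverse the order, as it does for the $3s3d$ terms of magnesium \cite{Bac}.

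Two orderings are known for all potentials. The ground state of two electrons is a singlet \cite{LM}. The lowest $P^e$ level is a triplet, because it corresponds to the ground state in five dimensions \cite{Her,LB}. In both cases the order is already forced by the Pauli principle for the configurations $s^2$ and $p^2$, and the sign of the interaction plays no role. We are not aware of a theorem of this generality for a singlet and a triplet which are degenerate without interaction, even for $1s2p$. This leaves the following question: \emph{for which angular momenta and parities is the spin of the lowest level the same in every central field?} We give the complete answer.

Let $x_1,x_2\in\R^3$ be the positions of two electrons of mass $m$, relative to a nucleus of mass $M\in(0,\infty]$. In suitable units, the Hamiltonian on $L^2(\R^6)$ is
\begin{equation}\label{H}
H=-\Delta_1-\Delta_2-2\kappa\,\nabla_1\cdot\nabla_2+U(|x_1|)+U(|x_2|)+W(|x_1-x_2|),
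\qquad \kappa=\frac{m}{m+M}\in[0,1).
\end{equation}
Throughout, $U$ and $W$ are continuous on $(0,\infty)$, \emph{$W$ is strictly decreasing}, and
\begin{equation}\label{adm}
-C(1+r^{-1})\le U(r)\le C(r^2+r^{-1}),\qquad |W(r)|\le C(1+r^{-1}).
\end{equation}
The operator $H$ is defined by its quadratic form $q$, for which $C_c^\infty(\R^6)$ is a core.

\medskip
\textbf{Notations:}
\begin{itemize}
\item $\Pi\psi(x_1,x_2)=\psi(x_2,x_1)$. A function is a \textbf{singlet} if $\Pi\psi=\psi$ and a \textbf{triplet} if $\Pi\psi=-\psi$.
\item For $a\in\{0,1\}$ and $L\ge a$, the \textbf{sector} $(L,a)$ consists of the functions with total angular momentum $L$ and parity $(-1)^{L+a}$. The parity is called natural if $a=0$ and unnatural if $a=1$. The sectors with $L-a\le1$ are
\[S^e=(0,0),\qquad P^e=(1,1),\qquad P^o=(1,0),\qquad D^o=(2,1).\]
\item $E^+(L,a)$ and $E^-(L,a)$ are the infima of the spectrum of $H$ on the singlets and on the triplets of the sector. We also write $E({}^1P^o)=E^+(1,0)$, $E({}^3P^o)=E^-(1,0)$, and so on. Such a number is \textbf{attained} if it is an eigenvalue in the corresponding subspace.
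\item $z_i$ is the third component of $x_i$, and $S$ is the operator which changes the signs of both $z_1$ and $z_2$. A function is \textbf{mirror-odd} if $S\psi=-\psi$.
\end{itemize}

Our first theorem needs no assumption on the strength of the repulsion. Its last two inequalities are the new ones.

\begin{theorem}[Theorem \ref{thmA} in Section 2]\label{main1}
Assume that $\kappa=0$ or that $U$ is nondecreasing. Then
\[E({}^1S^e)\le E({}^3S^e),\quad E({}^3P^e)\le E({}^1P^e),\quad
E({}^3P^o)\le E({}^1P^o),\quad E({}^1D^o)\le E({}^3D^o).\]
Each inequality is strict if its right side is attained.
\end{theorem}

For Hund's rule itself, one plane of symmetry is enough. By a \textbf{mirror field} we mean a potential $U(x)$ which is even in the third coordinate, is continuous outside a finite set, and satisfies $-C(1+d^{-1})\le U\le C(1+|x|^2+d^{-1})$, where $d$ is the distance to that set.

\begin{theorem}[Theorem \ref{thmB} in Section 2]\label{main2}
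Let $\kappa=0$ and replace $U(|x|)$ in \eqref{H} by a mirror field. Let $E^+$ and $E^-$ be the infima of the spectrum on mirror-odd singlets and on mirror-odd triplets. Then $E^-\le E^+$, with strict inequality if $E^+$ is attained.
\end{theorem}

The list in Theorem \ref{main1} cannot be extended, even for the Coulomb repulsion.

\begin{theorem}[Theorem \ref{thmC} in Section 3]\label{main3}
Let $\kappa=0$, $W(r)=1/r$ and $L-a\ge2$. There is a central field with $E^+(L,a)<E^-(L,a)$, and there is another with $E^-(L,a)<E^+(L,a)$. In both fields the two energies are attained.
\end{theorem}

Thus, for a fixed nucleus, the spin of the lowest level of a sector is independent of the central field if and only if the sector is $S^e$, $P^e$, $P^o$ or $D^o$.

\begin{remark}
The substantial case of Theorem \ref{main3} is odd parity, beginning with $F^o$. There the Coulomb field and the harmonic field both follow the alternating rule at weak coupling. We reverse the order by a field with four thin shells.
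\end{remark}

Finally, we apply the first two theorems to Coulomb systems.

\begin{proposition}[Proposition \ref{ions} in Section 4]\label{main4}
Let $U=-Z/r$ and $W=1/r$. For every real $Z>1$ and every nuclear mass, the four energies below are attained, and
\[E({}^3P^o)<E({}^1P^o),\qquad E({}^1D^o)<E({}^3D^o).\]
\end{proposition}

\begin{proposition}[Proposition \ref{molecule} in Section 4]\label{main5}
For the hydrogen molecule with clamped nuclei, at every internuclear distance, the lowest levels of the indicated types satisfy
\[E({}^3\Sigma_u^+)<E({}^1\Sigma_u^+),\qquad E({}^3\Pi_u)<E({}^1\Pi_u).\]
\end{proposition}

\begin{remark}
The levels in Proposition \ref{main4} are those labelled $1s2p$ and $2p3d$. For individual ions their order is well known numerically. All our statements concern the lowest singlet and the lowest triplet of a symmetry type. They do not treat higher levels such as $1s2s\,{}^1S$, and Theorem \ref{main3} does not assert that either rule fails for helium.
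\end{remark}

Section \ref{sec2} proves Theorems \ref{main1} and \ref{main2}. Section \ref{sec3} constructs the fields of Theorem \ref{main3}, and Section \ref{sec4} contains the two applications.

\section{The Jacobi coordinates and signs of the lowest states}\label{sec2}
In this section we assume the hypotheses of Theorem \ref{main1} or of Theorem \ref{main2}. In the second case only $a=0$, $b=1$ is used below.

We take the Jacobi coordinates attached to the second electron and the nucleus:
\[\xi=x_1-\kappa x_2,\qquad \eta=x_2 .\]
Then $x_1=\xi+\kappa\eta$, $x_1-x_2=\xi-(1-\kappa)\eta$, and
\[H=T+V,\qquad T=-(1-\kappa^2)\Delta_\xi-\Delta_\eta ,\]
where $V$ is the total potential. Put
\[s=\xi_3,\qquad t=\eta_3,\qquad y=(\xi_1,\xi_2,\eta_1,\eta_2),\qquad
A=\xi_1\eta_2-\xi_2\eta_1=(x_1\times x_2)_3 .\]
The operator $T$ commutes with $s\mapsto-s$ and with $t\mapsto -t$ separately. The potential satisfies $V(-s,-t,y)=V(s,t,y)$. We write $V_\pm=V(s,\pm t,y)$.

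\begin{lemma}\label{lemV}
If $s,t>0$, then $V_+>V_-$ wherever both are defined.
\end{lemma}
\begin{proof}
We have $|s+\kappa t|\ge|s-\kappa t|$ and $|s-(1-\kappa)t|<|s+(1-\kappa)t|$. So replacing $t$ by $-t$ strictly lowers $W$. It leaves the external potential of the second electron unchanged. That of the first electron is unchanged if $\kappa=0$, and does not increase if $U$ is nondecreasing.
\end{proof}

For $b\in\{0,1\}$, let $\K_{0b}=\{\psi: S\psi=(-1)^b\psi\}$. Let $\K_{1b}\subset \K_{0b}$ consist of the functions with
\[\psi(Ox_1,Ox_2)=(\det O)\,\psi(x_1,x_2)\]
for all $O\in O(2)$, acting on the first two coordinates. These spaces reduce $H$. Let $E_{ab}$ be the infimum of the spectrum on $\K_{ab}$. A continuous function in $\K_{1b}$ vanishes where $A=0$, since each such configuration is fixed by a reflection in $O(2)$.

Every real $\psi\in\K_{a1}$ can be written uniquely as
\[\psi=F-G,\]
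where $F$ is odd in $s$ and even in $t$, and $G$ is even in $s$ and odd in $t$. With the convention $A^0=1$, define
\[F^*=\sgn(A^as)\,|F|,\qquad G^*=\sgn(A^at)\,|G|,\qquad \psi^*=F^*-G^*\in\K_{a1}.\]
This is a signed two-point rearrangement, compare \cite{BS}. For classical three-body paths, signed absolute values of the Jacobi components are used in \cite{KY} in the same way, to keep the kinetic term and lower the potential term.

\begin{lemma}\label{lemfold}
If a real $\psi\in\K_{a1}$ lies in the form domain, then so does $\psi^*$. Moreover $\|\psi^*\|=\|\psi\|$ and
\begin{equation}\label{gain}
q(\psi)-q(\psi^*)=4\int_{s,t>0}(V_+-V_-)\big(|FG|-FG\big)\ \ge0 .
\end{equation}
\end{lemma}
\begin{proof}
If $\psi\in C_c^\infty$, then $F$ vanishes where $A^as=0$ and $G$ vanishes where $A^at=0$. Hence $F^*,G^*$ are Lipschitz, with the same $H^1$ norms as $F,G$. By approximation, $F^*,G^*\in H^1$ whenever $\psi\in H^1\cap\K_{a1}$. Since $|F^*|=|F|$ and $|G^*|=|G|$, the absolute values of all first derivatives are unchanged almost everywhere.

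The cross terms between $F$ and $G$ in the norm and in the kinetic energy are odd in $t$, so they integrate to zero. The same holds for $F^*,G^*$. Thus $\psi$ and $\psi^*$ have the same norm and kinetic energy. The potential energy of $\psi$ is twice the integral over $\{s,t>0\}$ of
\[V_+(F-G)^2+V_-(F+G)^2=(V_++V_-)(F^2+G^2)-2(V_+-V_-)FG .\]
For $\psi^*$, the product $FG$ is replaced by $|FG|$. Now use Lemma \ref{lemV}.
\end{proof}

The symmetry of the lowest state will be read off from the function
\[\chi_{ab}=A^a(z_1-z_2)^b\exp\Big(-\frac{|\xi|^2}{1-\kappa^2}-|\eta|^2\Big)\in\K_{ab}.\]
The exponent equals $-(|x_1|^2+|x_2|^2-2\kappa\,x_1\cdot x_2)/(1-\kappa^2)$, so it is invariant under $\Pi$ and $O(3)$. The polynomial $A(z_1-z_2)$ is a diagonal entry of the tensor $(x_1\times x_2)\otimes(x_1-x_2)$, whose trace is zero. Hence
\begin{equation}\label{chi}
\chi_{ab}\ \text{lies in the sector }(a+b,a),\qquad \Pi\chi_{ab}=(-1)^{a+b}\chi_{ab}.
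\end{equation}

\begin{lemma}\label{lemsign}
If $E_{ab}$ is an eigenvalue of $H$ in $\K_{ab}$, then it is simple there, and its eigenfunction is not orthogonal to $\chi_{ab}$.
\end{lemma}
\begin{proof}
The eigenspace is invariant under complex conjugation. So it suffices to show that $\langle\psi,\chi_{ab}\rangle\ne0$ for every real eigenfunction $\psi\ne0$.

Let $b=1$. By Lemma \ref{lemfold}, $\psi^*$ also minimizes the energy in $\K_{a1}$, so $H\psi^*=E_{a1}\psi^*$. Let $\Omega$ be the set $\{s>0,\ t>0,\ A^a>0\}$ with the singularities of $V_\pm$ removed. These lie in finitely many affine subspaces of codimension three, and the set of real $2\times2$ matrices of positive determinant is connected. So $\Omega$ is connected. By elliptic regularity, $F,G,F^*,G^*$ are continuous in $\Omega$.

Adding and subtracting the eigenvalue equations at $(s,t,y)$ and $(s,-t,y)$, we obtain in $\Omega$
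\[\Big(T+\frac{V_++V_-}2-E_{a1}\Big)F^*=\frac{V_+-V_-}2\,G^*,\qquad
\Big(T+\frac{V_++V_-}2-E_{a1}\Big)G^*=\frac{V_+-V_-}2\,F^* .\]
Thus $F^*$ and $G^*$ are nonnegative supersolutions. By the strong maximum principle, each is either positive in $\Omega$ or identically zero there. If one vanishes, then so does the other, and $\psi=0$ by symmetry. Hence $F$ and $G$ have no zero in $\Omega$. Equality in \eqref{gain} gives $FG\geq0$, so we may assume that $F,G>0$ in $\Omega$.

Since $z_1-z_2=s-(1-\kappa)t$, the two components $F_\chi,G_\chi$ of $\chi_{a1}$ are also positive in $\Omega$. By symmetry, $\langle\psi,\chi_{a1}\rangle$ is a positive multiple of $\int_\Omega(FF_\chi+GG_\chi)>0$.

For $b=0$ the argument is the classical one. The function $\sgn(A^a)|\psi|$ has the same energy as $\psi$. The maximum principle then shows that $\psi$ has a constant sign in $\{A^a>0\}$ away from the singularities, and so does $\chi_{a0}$.
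\end{proof}

\begin{theorem}[Theorem \ref{main1}]\label{thmA}
Assume that $\kappa=0$ or that $U$ is nondecreasing. Let $a,b\in\{0,1\}$, $L=a+b$ and $\varepsilon=(-1)^L$. Then $E^{\varepsilon}(L,a)\le E^{-\varepsilon}(L,a)$, with strict inequality if the right side is attained.
\end{theorem}
\begin{proof}
Consider a function in the sector $(L,a)$ which is invariant under rotations about the third axis. A reflection is the inversion composed with the half-turn about the normal of its plane. So $S$ acts on this function by $(-1)^{L+a}=(-1)^b$, and a reflection in a vertical plane acts by $(-1)^{L+a}(-1)^L=(-1)^a$. The function therefore lies in $\K_{ab}$. Every multiplet contains such a function, and hence
\begin{equation}\label{above}
E^{\pm}(L,a)\ge E_{ab}.
\end{equation}

Let $P$ be the projection onto the functions of the sector with $\Pi=\varepsilon$. It commutes with $H$, preserves $\K_{ab}$, and fixes $\chi_{ab}$ by \eqref{chi}. If $\psi\in\K_{ab}$ is an eigenfunction for $E_{ab}$, then $\psi-P\psi$ lies in the same eigenspace and is orthogonal to $\chi_{ab}$. By Lemma \ref{lemsign},
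\begin{equation}\label{P}
P\psi=\psi .
\end{equation}

Replace $U$ by $U+\delta r^2$ with $\delta>0$. The hypotheses still hold and the resolvent is compact. So $E_{ab}$ is an eigenvalue, and \eqref{above}, \eqref{P} give $E^\varepsilon(L,a)=E_{ab}$. Both sides converge to their original values as $\delta\to0$, because the compactly supported smooth functions in each of these subspaces form a core. Thus $E^\varepsilon(L,a)=E_{ab}\le E^{-\varepsilon}(L,a)$ for $U$ itself.

If $E^{-\varepsilon}(L,a)$ were attained and equal to $E_{ab}$, its multiplet would contain an eigenfunction in $\K_{ab}$ with $P\psi=0$. This contradicts \eqref{P}.
\end{proof}

\begin{theorem}[Theorem \ref{main2}]\label{thmB}
For $\kappa=0$ and a mirror field, $E^-\le E^+$, with strict inequality if $E^+$ is attained.
\end{theorem}
\begin{proof}
The space of mirror-odd functions is $\K_{01}$, so $E^\pm\ge E_{01}$. The function $\chi_{01}$ is a triplet. The last three paragraphs of the preceding proof apply with $P=(1-\Pi)/2$.
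\end{proof}

\section{Central fields with either order of the levels}\label{sec3}
In this section $\kappa=0$, $W=1/r$, and a sector $(L,a)$ with $L-a\ge2$ is fixed.

Call a pair $(\ell,\ell')$ \emph{stretched} if $\ell,\ell'\ge a$ and $\ell+\ell'=L+a$. By the addition rule for angular momenta, the pairs which occur in the sector are $(\ell+n,\ell'+n)$ with $(\ell,\ell')$ stretched and $n\ge0$, and each occurs once. Write $x_i=(\zeta_i,z_i)\in\mathbb C\times\R$. For a stretched pair, the polynomial
\[P_{\ell\ell'}=(z_1\zeta_2-z_2\zeta_1)^a\,\zeta_1^{\ell-a}\zeta_2^{\ell'-a}\]
is harmonic in each $x_i$ and is a highest weight vector of weight $L$. Let $\Y_{\ell\ell'}$ be its restriction to $S^2\times S^2$, normalized by a positive factor. Then $\Pi\Y_{\ell\ell'}=(-1)^a\Y_{\ell'\ell}$.

\begin{lemma}\label{lemkernel}
If $\Y,\Y'$ belong to any two stretched pairs, then
\[w(r,r')=\int_{S^2\times S^2}\frac{\overline{\Y}\,\Y'}{|r\hat x_1-r'\hat x_2|}\]
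is continuous for $r,r'>0$ and satisfies $0<w(r,r')\le C(rr')^{-1/2}$.
\end{lemma}
\begin{proof}
Only finitely many terms of the Legendre expansion of the Coulomb kernel contribute. This gives continuity and $|w|\le C/\max(r,r')$. The Coulomb kernel is also a power series in $\hat x_1\cdot\hat x_2$ with positive coefficients. So it suffices to show that the moments $\int\overline\Y\Y'(\hat x_1\cdot\hat x_2)^j$ are nonnegative and not all zero.

Let $P,P'$ be the two polynomials. By homogeneity, these moments are positive multiples of the Taylor coefficients at $\rho=0$ of
\[I(\rho)=\int_{\R^6}\overline PP'\exp\Big(-\tfrac12|x_1|^2-\tfrac12|x_2|^2+\rho\,x_1\cdot x_2\Big).\]
Write $\overline PP'=|z_1\zeta_2-z_2\zeta_1|^{2a}B$, where $B$ is a monomial of degree $2(L-a)$ in $\zeta_i,\bar\zeta_i$. Put $Q=|\zeta_1|^2+|\zeta_2|^2-2\rho\operatorname{Re}(\zeta_1\bar\zeta_2)$. Integrating over $z_1,z_2$ and then using the homogeneity of $B$, we find
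\[I(\rho)=\frac{2\pi}{(1-\rho^2)^{a+1/2}}\int_{\mathbb C^2}Q^aB\,e^{-Q/2}
=\frac{2\pi\,(2L-2a+4)^a}{(1-\rho^2)^{a+1/2}}\int_{\mathbb C^2}B\,e^{-Q/2}.\]
The prefactor has nonnegative Taylor coefficients. In the last integral, expand $\exp\big(\frac\rho2(\zeta_1\bar\zeta_2+\bar\zeta_1\zeta_2)\big)$. The Gaussian integral of each resulting monomial is nonnegative, and it is positive when the phases cancel. They cancel for some term, because $B$ has equal total degree in the $\zeta_i$ and in the $\bar\zeta_i$.
\end{proof}

We will work at weak coupling. Let $U$ satisfy \eqref{adm} or be a finite sum of shell potentials $-\gamma\delta(r-R)$. On $L^2(0,\infty)$, with the Dirichlet condition at $0$, put
\[h_\ell=-\frac{d^2}{dr^2}+\frac{\lambda_\ell}{r^2}+U,\qquad \lambda_\ell=\ell(\ell+1).\]
Assume that for $\ell\le L$ the bottom $e_\ell$ of its spectrum is an isolated eigenvalue, with positive normalized eigenfunction $u_\ell$. Define
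\[\Phi_{\ell\ell'}=\frac{u_\ell(|x_1|)\,u_{\ell'}(|x_2|)}{|x_1|\,|x_2|}\,\Y_{\ell\ell'}(\hat x_1,\hat x_2).\]
Let $\mathcal G$ be the span of the $\Phi_{\ell\ell'}$ over the stretched pairs which minimize $e_\ell+e_{\ell'}$.

\begin{lemma}\label{lemweak}
Let $f$ be bounded and continuous. Suppose that $\mathcal G$ contains both singlets and triplets, and let $\nu^+$, $\nu^-$ be the least expectations of
\[V_1=|x_1-x_2|^{-1}+f(|x_1|)+f(|x_2|)\]
on the normalized singlets and triplets of $\mathcal G$. If $\nu^+\ne\nu^-$, then there is a field satisfying \eqref{adm} for which $E^\pm(L,a)$ are attained and are in the same strict order as $\nu^\pm$.
\end{lemma}
\begin{proof}
Let $H_0$ be the operator without interaction. On the highest weight vectors of the sector, it is the direct sum of $h_\ell\otimes1+1\otimes h_{\ell'}$ over the pairs listed above. The bottom of the spectrum of $h_\ell$ is nondecreasing in $\ell$, and increases strictly from $\ell$ to $\ell+1$ when $\ell\le L$. So the lowest energy $E_0$ is an isolated eigenvalue with eigenspace $\mathcal G$.

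By degenerate perturbation theory for forms \cite[Ch.~VII]{Kato}, the lowest singlet and triplet energies of $H_0+gV_1$ are discrete eigenvalues in the sector for small $g>0$, and they equal $E_0+g\nu^\pm+o(g)$. Fix $g$ so that they are in the required order.

Replacing each delta function by a continuous bump of width $\delta$ and integral one changes the form by at most $C\sqrt\delta\,\|\psi\|_{H^1}^2$. By the min-max principle, the order and the discreteness persist for small $\delta$. Finally, the dilation $x\mapsto gx$ turns $g^{-2}(H_0+gV_1)$ into the operator \eqref{H} with $W=1/r$ and field $g^{-2}(U+gf)(r/g)$.
\end{proof}

Suppose now that $L-a$ is odd, and write $L+a=2p+1$, so that $p\ge a+1$. Up to order, the stretched pairs are $(p-n,p+1+n)$ with $0\le n\le p-a$. We will make the pairs with $n=0$ and $n=1$ degenerate and let them mix. With $W=|x_1-x_2|^{-1}$, the relevant matrix elements are
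\begin{align*}
K_1&=\langle\Phi_{p-1,p+2},W\Phi_{p+2,p-1}\rangle,& K_2&=\langle\Phi_{p,p+1},W\Phi_{p+1,p}\rangle,\\
D&=\langle\Phi_{p-1,p+2},W\Phi_{p,p+1}\rangle,& X&=\langle\Phi_{p-1,p+2},W\Phi_{p+1,p}\rangle .
\end{align*}
All four are positive by Lemma \ref{lemkernel}.

\begin{lemma}\label{lemshell}
There is a sum $U$ of four shell potentials such that $\mathcal G$ is spanned by $\Phi_{p-1,p+2}$, $\Phi_{p+2,p-1}$, $\Phi_{p,p+1}$, $\Phi_{p+1,p}$, and
\begin{equation}\label{indef}
\min(D,X)^2>2K_1K_2 .
\end{equation}
\end{lemma}
\begin{proof}
We place $u_{p-1}$ on an inner shell, $u_{p+2}$ on an outer shell, and $u_p,u_{p+1}$ on two close shells between them. The barrier between the two middle shells makes $K_1$ small, while $D$ and $X$ do not feel it.

Fix $0<\sigma\le\frac12$ and let $k\to\infty$. Constants $C$ depend only on $L$, and all estimates hold for $k$ large depending on $\sigma$. Set
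\[R_1=\Big(1+\frac3{2p}\Big)^{-1/2},\quad R_2=1,\quad R_3=1+\frac1k\log\frac{2k^2}\sigma,\quad R_4=\Big(1-\frac3{2p+4}\Big)^{-1/2},\]
\[v_1=1-\tfrac32(p+1)+\tau,\qquad v_2=v_3=\sigma,\qquad v_4=1+\tfrac32(p+1),\]
where $|\tau|\le\frac12$ will be chosen later. Let
\[U=-\sum_{i=1}^4\gamma_i\,\delta(r-R_i),\qquad\gamma_i=2k-\frac{v_i}k .\]
Put $t_i=2k^2e^{-k(R_{i+1}-R_i)}$. Then $t_2=\sigma$ and $t_1,t_3\to0$.

\medskip
\textbf{Step 1:} The one-electron energies.

The Green function of $-d^2/dr^2+\lambda_\ell/r^2+\omega^2$ is
\[G(r,r')=\sqrt{rr'}\,I_{\ell+1/2}(\omega r_<)\,K_{\ell+1/2}(\omega r_>),\qquad 0<G(r,r')\le \frac{e^{-\omega|r-r'|}}{2\omega}.\]
For $r,r'$ in a compact subset of $(0,\infty)$, the standard expansions of the Bessel functions \cite[\S10.40]{DLMF} give
\[G(r,r')=\frac{e^{-\omega|r-r'|}}{2\omega}\big(1+O(\omega^{-1})\big),\qquad
G(r,r)=\frac1{2\omega}\Big(1-\frac{\lambda_\ell}{2\omega^2r^2}+O(\omega^{-4})\Big).\]
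Take $\omega^2=k^2-\mu$ with $\mu$ bounded, and define the matrix
\[N_{ij}(\mu)=4k^3\big(\gamma_i^{-1}\delta_{ij}-G(R_i,R_j)\big).\]
By the Birman--Schwinger principle, $h_\ell\ge-k^2+\mu$ if and only if $N(\mu)\ge0$. A null vector $c$ of $N(\mu)$ gives the eigenfunction $\sum c_iG(r,R_i)$. Uniformly in $\tau$ and in bounded $\mu$,
\begin{equation}\label{N}
N_{ii}=v_i+\frac{\lambda_\ell}{R_i^2}-\mu+o(1),\qquad
N_{ij}=-2k^2e^{-k|R_i-R_j|}(1+o(1))\quad(i\ne j).
\end{equation}
Hence
\[N(\mu)\longrightarrow(\lambda_\ell-\mu)I+
\begin{pmatrix}\alpha_\ell+\tau&0&0&0\\0&\sigma&-\sigma&0\\0&-\sigma&\sigma&0\\0&0&0&\beta_\ell\end{pmatrix},
\qquad
\begin{aligned}\alpha_\ell&=1+\tfrac{3}{2p}(\lambda_\ell-\lambda_p),\\
\beta_\ell&=1-\tfrac{3}{2p+4}(\lambda_\ell-\lambda_{p+1}),\end{aligned}\]
and therefore
\[e_\ell+k^2\longrightarrow\lambda_\ell+\min(\alpha_\ell+\tau,\,0,\,\beta_\ell).\]
We have $\alpha_p=\beta_{p+1}=1$ and $\alpha_{p-1}=\beta_{p+2}=-2$. So the minimum is $\alpha_\ell+\tau$ for $\ell\le p-1$, zero for $\ell=p,p+1$, and $\beta_\ell$ for $\ell\ge p+2$. For $n\ge1$ it follows that
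\[e_{p-n}+e_{p+1+n}-e_p-e_{p+1}\longrightarrow \tau+2(n-1)^2+\frac{3n(n-1)}{p(p+2)} .\]
By continuity in $\tau$, we can choose $\tau=\tau(k)\to0$ so that the left side vanishes for $n=1$. It is then positive for $n\ge2$. This proves the assertion about $\mathcal G$.

\medskip
\textbf{Step 2:} The eigenfunctions.

At $\mu=e_\ell+k^2$, the matrix $N$ is positive semidefinite and has negative off-diagonal entries. So its kernel is spanned by a positive unit vector $c$. The bounds on $G$ give
\begin{equation}\label{ubounds}
u_\ell(r)\le C\sqrt k\sum_ic_i\,e^{-(k-1)|r-R_i|}\ \ (r>0),\qquad
u_\ell(r)\ge C^{-1}\sqrt k\,c_i\ \ \Big(|r-R_i|\le \frac1k\Big).
\end{equation}
By Step 1, $c\to(0,1,1,0)/\sqrt2$ for $\ell=p,p+1$. From now on, $c$ denotes the vector for $\ell=p-1$ and $c'$ the vector for $\ell=p+2$. Then $c_1\to1$ and $c_4'\to1$. We claim that
\begin{equation}\label{cbounds}
c_i\le t_1\cdots t_{i-1},\qquad c_j'\le t_j\cdots t_3,\qquad c_2\ge t_1/3,\qquad c_3'\ge t_3/3,
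\end{equation}
where an empty product equals $1$.

Put $m_i=t_1\cdots t_{i-1}$ and $b_i=c_i/m_i$. For $i\ge2$, the equation $Nc=0$ reads
\[N_{ii}\,b_i=\sum_{j\ne i}|N_{ij}|\frac{m_j}{m_i}\,b_j .\]
Here $N_{22},N_{33}\to2+\sigma$ and $N_{44}\to2+\beta_{p-1}>3$. By \eqref{N}, the coefficient on the right tends to $1$ if $j=i-1$, to $\sigma^2$ if $(i,j)=(2,3)$, and to $0$ otherwise. So the coefficients in each row sum to less than $N_{ii}$, and the largest $b_i$ must be $b_1=c_1\le1$. Also $c_2\ge|N_{21}|c_1/N_{22}\ge t_1/3$. The bounds for $c'$ follow in the same way, with the order of the shells reversed.

\medskip
\textbf{Step 3:} The matrix elements.

Let $d_{ij}=|R_i-R_j|$. By \eqref{ubounds} and \eqref{cbounds},
\[\int_0^\infty u_{p-1}u_{p+2}\,\frac{dr}{\sqrt r}\le C\sum_{i,j}c_ic_j'\,(1+kd_{ij})e^{-kd_{ij}}\le C\,t_1t_2t_3 .\]
Indeed, for $i\ge j$ the bound on $c_ic_j'$ already contains all three factors. For $i<j$ the missing factors are supplied by $(1+kd_{ij})e^{-kd_{ij}}\le t_i\cdots t_{j-1}$. Similarly $\int u_pu_{p+1}r^{-1/2}dr\le C$. The upper bound in Lemma \ref{lemkernel} now gives
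\[K_1\le C\sigma^2(t_1t_3)^2,\qquad K_2\le C .\]

The radial integrands of $D$ and $X$ are positive. Restrict them to $|r-R_2|\le1/k$ and $|r'-R_3|\le1/k$, where the kernels $w$ are bounded below. Then \eqref{ubounds} and \eqref{cbounds} give $D,X\ge C^{-1}t_1t_3$. Consequently
\[\frac{\min(D,X)^2}{K_1K_2}\ge\frac1{C\sigma^2}.\]
Choosing first $\sigma$ small and then $k$ large proves \eqref{indef}.
\end{proof}

\begin{theorem}[Theorem \ref{main3}]\label{thmC}
Let $\kappa=0$, $W=1/r$ and $L-a\ge2$. For each sign $\varepsilon$, there is a central field for which $E^\pm(L,a)$ are attained and $E^{\varepsilon}(L,a)<E^{-\varepsilon}(L,a)$.
\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma \ref{lemweak} in three cases. The first two are standard first order computations, with $f=0$.

\medskip
\textsl{Case (i):} $\varepsilon=-(-1)^a$. Take $U=-2/r$. The sequence $e_\ell=-(\ell+1)^{-2}$ is strictly concave, so $\mathcal G$ is spanned by $\Phi_{aL}$ and $\Phi_{La}$. Their exchange integral is positive by Lemma \ref{lemkernel}. Hence the lower combination is $\Phi_{aL}-\Phi_{La}$, on which $\Pi=-(-1)^a$.

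\medskip
\textsl{Case (ii):} $\varepsilon=(-1)^a$ and $L-a$ is even. Take $U=r^2$, so that $e_\ell=2\ell+3$ and all stretched pairs are degenerate. The operator $H_0$ keeps its form in the variables $(x_1-x_2)/\sqrt2$ and $(x_1+x_2)/\sqrt2$. So the functions $\Phi_{\ell\ell'}$ of these variables, with $a\le\ell\le L$, also form a basis of $\mathcal G$. In this basis $\Pi=(-1)^\ell$, and $W$ is diagonal with entries $\ell!/(\sqrt2\,\Gamma(\ell+\frac32))$. These decrease strictly with $\ell$. The lowest state therefore has $\Pi=(-1)^L=(-1)^a$.

\medskip
\textsl{Case (iii):} $\varepsilon=(-1)^a$ and $L-a$ is odd. Take $U$ from Lemma \ref{lemshell}. The part of $\mathcal G$ on which $\Pi=\pm(-1)^a$ has the orthonormal basis
\[(\Phi_{p-1,p+2}\pm\Phi_{p+2,p-1})/\sqrt2,\qquad(\Phi_{p,p+1}\pm\Phi_{p+1,p})/\sqrt2 .\]
Up to a multiple of the identity which is common to both signs, $V_1$ has the matrix
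\[M_\pm=\begin{pmatrix}\pm K_1&D\pm X\\D\pm X&\theta\pm K_2\end{pmatrix},\qquad
\theta=\theta_0+\int_0^\infty f\,(u_p^2+u_{p+1}^2-u_{p-1}^2-u_{p+2}^2)\,dr,\]
where $\theta_0$ does not depend on $f$. The function in parentheses is not identically zero, since its integral over a small fixed neighborhood of $r=1$ is close to $2$. So $\theta$ can be given any real value.

Put $\Lambda=K_1(D^2+X^2)/(DX)\ge2K_1$. Then
\[\det(M_\pm+\Lambda)=(\Lambda\pm K_1)(\theta-\theta_\pm),\qquad
\theta_\pm=\frac{(D\pm X)^2}{\Lambda\pm K_1}-\Lambda\mp K_2 .\]
By \eqref{indef},
\[\theta_+-\theta_-=\frac{2K_1(D^2+X^2)}{\Lambda^2-K_1^2}-2K_2
\ge\frac{2D^2X^2}{K_1(D^2+X^2)}-2K_2\ge\frac{\min(D,X)^2}{K_1}-2K_2>0 .\]
Choose $\theta\in(\theta_-,\theta_+)$. Then $M_-+\Lambda$ is positive definite, while $M_++\Lambda$ has a negative eigenvalue. So the lowest state has $\Pi=(-1)^a$.
\end{proof}

\section{Applications to helium-like ions and the hydrogen molecule}\label{sec4}
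To obtain strict inequalities, it remains to know that the energies are attained. This follows from the classical argument of Zhislin \cite{Zh}, see also \cite[Ch.~XIII]{RS}. We recall it in the form that we need.

\begin{proposition}\label{ions}
Let $U=-Z/r$ with $Z>1$, $W=1/r$ and $0\le\kappa<1$. Then all the energies $E^\pm(L,a)$ are attained, and
\[E({}^3P^o)<E({}^1P^o),\qquad E({}^1D^o)<E({}^3D^o).\]
\end{proposition}
\begin{proof}
Put $\Sigma=-Z^2/(4(1+a)^2)$ and write
\[H=-(1-\kappa^2)\Delta_\xi+\Big(-\Delta_\eta-\frac Z{|\eta|}\Big)-\frac Z{|x_1|}+\frac1{|x_1-x_2|}.\]
In the sector $(L,a)$, the angular momentum of $\eta$ is at least $a$. So the operator in parentheses is at least $\Sigma$, and $H\ge\Sigma-Z/|x_1|$ on the sector. Conjugating by $\Pi$ gives $H\ge\Sigma-Z/|x_2|$. Now apply the IMS localization formula with an $O(3)$-invariant partition of unity subordinate to a large ball and the two regions $|x_i|>R$. Letting $R\to\infty$ shows that the essential spectrum in the sector lies in $[\Sigma,\infty)$.

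Consider the trial function
\[\Psi=\frac{\varphi_R(|\xi|)\,u(|\eta|)}{|\xi|\,|\eta|}\,\Y_{La}(\hat\xi,\hat\eta).\]
Here $\varphi_R$ is a normalized dilate of a fixed bump, supported in $[R,2R]$. The function $u$ is the lowest hydrogenic radial function of angular momentum $a$, cut off smoothly to $r\le\sqrt R$ and normalized. Then
\[q(\Psi)\le\Sigma-\frac{Z-1}{2R}+O(R^{-3/2}).\]
For large $R$, the supports of $\Psi$ and $\Pi\Psi$ are disjoint. So both $(\Psi\pm\Pi\Psi)/\sqrt2$ have energy below $\Sigma$, and $E^\pm(L,a)$ are attained. Since $U$ is increasing, Theorem \ref{main1} gives the two inequalities.
\end{proof}

\begin{proposition}\label{molecule}
Let $\kappa=0$, $W=1/r$ and $U(x)=-|x-x_0|^{-1}-|x+x_0|^{-1}$ with $x_0\ne0$. Then
\[E({}^3\Sigma_u^+)<E({}^1\Sigma_u^+),\qquad E({}^3\Pi_u)<E({}^1\Pi_u).\]
\end{proposition}
\begin{proof}
Choose the third axis parallel or perpendicular to $x_0$. In both cases $U$ is a mirror field. By the HVZ theorem \cite[Ch.~XIII]{RS}, the essential spectrum of $H$ begins at the ground state energy of $-\Delta+U$. Put one electron in this ground state, which is even in the third coordinate, and the other in a distant $p_z$ orbital. As in the preceding proof, this trial function shows that $E_{01}$ lies below the essential spectrum.

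If $E^+$ were equal to $E_{01}=E^-$, it would be attained, contrary to Theorem \ref{main2}. So $E^+>E_{01}$. By Lemma \ref{lemsign}, the eigenfunction for $E_{01}$ has the symmetry type of
\[\chi_{01}=(z_1-z_2)\,e^{-|x_1|^2-|x_2|^2}.\]
For the parallel axis this type is ${}^3\Sigma_u^+$, and all ${}^1\Sigma_u^+$ states are mirror-odd. For the perpendicular axis it is ${}^3\Pi_u$, and every ${}^1\Pi_u$ pair contains a mirror-odd state. This proves both inequalities.
\end{proof}

\end{document}
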